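\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Higher Green's functions and Selberg zeta values for arbitrary cocompact triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

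\begin{abstract}
We show that the algebraicity conjecture of Gross and Zagier in weight four does not depend on arithmeticity. For every cocompact Fuchsian group without cusp forms of weight four, the CM-values of the higher Green's function are linear forms in logarithms of algebraic numbers. The regularized values on the diagonal then yield a closed formula for the logarithmic derivative of the Selberg zeta function at $s=2$ for all of these groups.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In their work on Heegner points, Gross and Zagier \cite{GZ} were led to a conjecture about the \emph{higher Green's functions}
\begin{equation}\label{Gdef}
G_k(z,\zz):=-2\sum_{\gamma\in\Gamma}Q_{k-1}\bigl(\cosh d(z,\gamma\zz)\bigr)\qquad(k\geq2).
\end{equation}
Here $\Gamma\subset\operatorname{PSL}_2(\R)$ is a lattice, $d$ is the hyperbolic distance on $\HH$, and $Q_{k-1}$ is the Legendre function of the second kind. In its simplest form, the conjecture concerns modular groups with $S_{2k}(\Gamma)=\{0\}$. It says that the value of $G_k$ at two CM-points is an algebraic multiple of the logarithm of an algebraic number. For the full modular group, Bringmann, Kane, and von Pippich \cite{BKP} identified these values with regularized inner products of meromorphic modular forms. They asked about the geometry behind these numbers, and about the case in which the two points coincide.

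Cases of the conjecture were proved by Zhang \cite{Zhang}, Mellit \cite{Mellit}, Zhou \cite{Zhou}, and Bruinier, Ehlen, and Yang \cite{BEY}, among others. Li \cite{Li} treated differences of CM-values on orthogonal Shimura varieties over totally real fields, and Bruinier, Li, and Yang \cite{BLY} settled the conjecture for modular curves. All of these results concern arithmetic groups, and the general ones use theta lifts. However, neither \eqref{Gdef} nor the condition $S_{2k}(\Gamma)=\{0\}$ refers to arithmeticity. In this paper we show that, for cocompact groups in weight four, the vanishing of the cusp forms is enough.

By the Riemann--Roch theorem, a cocompact group satisfies $S_4(\Gamma)=\{0\}$ if and only if it is a triangle group. There are infinitely many of these, and only $76$ are arithmetic \cite{Takeuchi}. Throughout, $\Gamma$ is the cocompact triangle group of signature $(m_1,m_2,m_3)$. We denote its vertices by $e_1,e_2,e_3\in\HH$, and by $\lambda$ the Hauptmodul which maps them to $0,1,\infty$. We set
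\[
\theta_j:=\frac1{m_j},\qquad \sigma_0:=\frac{1-\theta_1-\theta_2-\theta_3}{2},\qquad \sigma_j:=\sigma_0+\theta_j\qquad(j=1,2,3).
\]
With $N$ the least common denominator of $\sigma_0,\dots,\sigma_3$, let $C_\lambda$ be the smooth projective curve
\begin{equation}\label{curve}
v^N=t^{N(1-\sigma_3)}(1-t)^{N(1-\sigma_2)}(1-\lambda t)^{N\sigma_0}.
\end{equation}
The group $\mu_N$ acts by $v\mapsto\zeta v$. Let $P_\lambda$ be the largest quotient of the Jacobian, up to isogeny, on which $\mu_N$ acts through faithful characters. This family gives the modular embedding of Cohen and Wolfart \cite{CW}. We call $z\in\HH$ a \emph{CM-point} if it is equivalent to a vertex, or if $\lambda(z)\in\Qb$ and $P_{\lambda(z)}$ has complex multiplication. Finally, $\LL\subset\C$ denotes the $\Qb$-span of the numbers $\log|\alpha|$ with $\alpha\in\Qb^\times$.

\begin{theorem}\label{thm:alg}
Let $\Gamma$ be any cocompact triangle group. If $z$ and $\zz$ are inequivalent CM-points, then $G_2(z,\zz)\in\LL$. In particular, $G_2(z,\zz)$ is transcendental.
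\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The idea of realizing $G_2$ as the regulator of a higher Chow cycle is due to Mellit \cite{Mellit}; see also Brown and Fonseca \cite{BF}. The new ingredient is Lemma \ref{lem:chow}. It produces the required cycle for every group and every CM-point other than the vertices, using only a root of a cross-ratio.
\item By the Andr\'e--Oort theorem \cite{Tsimerman}, a non-arithmetic group has only finitely many classes of CM-points. These need not be vertices. For example, if $m_1=m_2$, then $C_{1/2}$ has an extra automorphism which gives $P_{1/2}$ complex multiplication.
\end{enumerate}
\end{remarks}

At the vertices the values are explicit. Let $\psi$ be the digamma function and $\gamma_0$ Euler's constant. For $0<x<1$ set
\[
L(x):=\log\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \Psi(x):=L'(x)=\psi(x)+\psi(1-x),
\]
and define
\begin{equation}\label{cj}
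c_j:=L(\sigma_j)-L(\theta_j)-\frac12\sum_{i=0}^3L(\sigma_i)\qquad(j=1,2,3).
\end{equation}
As in \cite{BKP}, we write $G_2^{\reg}$ for the sum \eqref{Gdef} with its infinite terms omitted.

\begin{theorem}\label{thm:vertex}
For $\{i,j,l\}=\{1,2,3\}$ we have
\begin{align*}
G_2(e_i,e_j)&=\tfrac12\bigl(\Psi(\sigma_0)+\Psi(\sigma_l)-\Psi(\sigma_i)-\Psi(\sigma_j)\bigr),\\
G_2^{\reg}(e_j,e_j)&=\frac12\sum_{a=0}^3\Psi(\sigma_a)-2\Psi(\theta_j)-2m_j\bigl(c_j+\log m_j+1\bigr).
\end{align*}
\end{theorem}

\begin{remark}
Theorem \ref{thm:vertex} follows by differentiating the hyperbolic metric with respect to a cone angle. This device is familiar in Liouville theory \cite{MV,ZZ}, and we include the theorem mainly as an input to the other results.
\end{remark}

We next turn to the whole diagonal. For $\gamma\in\Gamma$ with trace $\pm\tau$, let $\rho:=\cosh^2(d(z,\gamma z)/2)$ and
\begin{equation}\label{kdef}
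k_\gamma(z):=\frac14\int_\rho^\infty\frac{s-\tau^2}{s^3(s-1)}\,ds
=\frac{1-\tau^2}{4}\left(\log\frac{\rho}{\rho-1}-\frac1\rho\right)+\frac{\tau^2}{8\rho^2}.
\end{equation}
The sum of these functions satisfies an analogue of Kronecker's limit formula.

\begin{theorem}\label{thm:limit}
If $z=x+iy$ is not an elliptic fixed point, then
\[
\sum_{\gamma\in\Gamma\setminus\{1\}}k_\gamma(z)=\frac32\log\bigl(2y|\lambda'(z)|\bigr)-\log\bigl|\lambda(z)(1-\lambda(z))\bigr|+\kappa,
\qquad \kappa:=\gamma_0-\frac54+\frac18\sum_{i=0}^3\Psi(\sigma_i).
\]
\end{theorem}

Integrating this identity evaluates a sum over all closed geodesics. Recall the \emph{Selberg zeta function}
\[
Z(s):=\prod_{\gamma}\prod_{n\geq0}\left(1-e^{-(s+n)\ell(\gamma)}\right),
\]
where $\gamma$ runs over the primitive hyperbolic conjugacy classes of $\Gamma$ and $\ell(\gamma)$ is the translation length. With $\overline l\in\{0,\dots,m-1\}$ the residue of $l$ modulo $m$, set
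\[
M(x):=(3x-1)L(x)-6\int_0^xL(s)\,ds,\qquad E(m):=\frac1m\sum_{l\geq1}\frac{m-1-2\overline l}{l+2}.
\]

\begin{theorem}\label{thm:selberg}
For every cocompact triangle group we have
\[
\frac{Z'}{Z}(2)=L(\sigma_0)+(11-4\gamma_0)\sigma_0+\sum_{i=0}^3\left(M(\sigma_i)-\frac{\sigma_0}{2}\Psi(\sigma_i)\right)-\sum_{j=1}^3\bigl(M(\theta_j)+E(m_j)\bigr).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The right-hand side is a finite combination of classical special values. Indeed, with $\zeta(s,x)$ the Hurwitz zeta function, we have
\begin{align*}
\int_0^xL(s)\,ds&=\zeta'(-1,x)+\zeta'(-1,1-x)-2\zeta'(-1)+x(1-x),\\
E(m)&=\frac1{m^2}\sum_{a=0}^{m-1}(2a+1-m)\,\psi\left(\frac{a+2}{m}\right)-\frac{m-1}{2m}.
\end{align*}
For the signature $(2,3,7)$, the formula gives $\frac{Z'}{Z}(2)\approx0.4276$.
\item The closest earlier results concern the leading coefficient at $s=1$. Freixas i Montplet and von Pippich \cite{FP} computed $Z'(1)$ for the modular group, and Kalvin \cite{Kalvin} computed the determinant of the Laplacian for three cone points; see also Andreasson and Berman \cite{AB}. Theorem \ref{thm:selberg} instead concerns a subleading coefficient, at a point where the product converges.
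\item The proof of Theorem \ref{thm:limit} uses a weight four analogue of the identity of Jorgenson and Kramer \cite{JK} between the canonical and hyperbolic metrics. The subsequent unfolding follows Selberg and Zagier \cite{Zagier}. Theorem \ref{thm:vertex} supplies the constant $\kappa$, which these methods leave undetermined.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} collects background on Green's functions, conical metrics, hypergeometric curves, and normal functions. Section \ref{sec:vertex} treats the case in which one of the two points is a vertex and contains the proof of Theorem \ref{thm:vertex}. The higher Chow cycles are constructed in Section \ref{sec:chow}, where we prove Theorem \ref{thm:alg}. Theorems \ref{thm:limit} and \ref{thm:selberg} are proved in Sections \ref{sec:limit} and \ref{sec:selberg}. Section \ref{sec:future} lists some problems that remain open.

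\section{Preliminaries}\label{sec:prelim}

\subsection{The Green's function}
Let $\Delta:=-y^2(\partial_x^2+\partial_y^2)$, $d\mu:=y^{-2}dx\,dy$, and $r_\zz(z):=\tanh(d(z,\zz)/2)$. Let $\omega_\zz$ be the order of the stabilizer $\Gamma_\zz$. We have $Q_1(s)=\frac s2\log\frac{s+1}{s-1}-1>0$ for $s>1$. The function $G_2$ is symmetric and negative, and it satisfies $\Delta G_2=-2G_2$ away from its singularities. As $z\to\zz$,
\begin{equation}\label{Gsing}
G_2(z,\zz)=2\omega_\zz\bigl(\log r_\zz(z)+1\bigr)+G_2^{\reg}(\zz,\zz)+o(1).
\end{equation}

\begin{lemma}\label{lem:unique}
Let $g$ be a $\Gamma$-invariant function with $\Delta g=-2g$ outside finitely many distinct orbits $\Gamma\zz_i$. If $g=a_i\log r_{\zz_i}+O(1)$ near $\zz_i$ for each $i$, then
\[
g=\sum_i\frac{a_i}{2\omega_{\zz_i}}G_2(\cdot,\zz_i).
\]
\end{lemma}

\begin{proof}
The difference of the two sides is bounded, so its singularities are removable. It is therefore a smooth function on a compact quotient which is annihilated by the positive operator $\Delta+2$.
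\end{proof}

We also require Gauss's formula, valid for integers $0<a<n$:
\begin{equation}\label{gauss}
\Psi\left(\frac an\right)=-2\gamma_0-2\log n+2\sum_{b=1}^{n-1}\cos\left(\frac{2\pi ab}{n}\right)\log\left(2\sin\frac{\pi b}{n}\right).
\end{equation}
It shows that the difference of two values of $\Psi$ at rational numbers lies in $\LL$.

\subsection{Hyperbolic metrics with three cone points}
In this subsection, $\theta=(\theta_1,\theta_2,\theta_3)$ is any real triple with $\theta_j>0$ and $\sigma_0>0$. We write $\partial_j:=\partial/\partial\theta_j$ and $U:=\PP^1\setminus\{0,1,\infty\}$.

Doubling the hyperbolic triangle with angles $\pi\theta_j$ gives a metric $e^{2\varphi}|d\lambda|^2$ of curvature $-1$ on $U$. We keep the notation $\Delta$ and $d\mu$ for its Laplacian and its area element. Its area is $V:=4\pi\sigma_0$. By the classical formula for the Schwarz triangle map (see Part Seven of \cite{Cara}, or \cite{Kalvin,ZZ}),
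\begin{equation}\label{schwarz}
e^\varphi=\frac{2|w'|}{1-|w|^2},\qquad
w(\lambda)=\frac{e^{c_1}}{\theta_1}\,\lambda^{\theta_1}\,
\frac{{}_2F_1(\sigma_1,1-\sigma_2;1+\theta_1;\lambda)}{{}_2F_1(\sigma_0,\sigma_3;1-\theta_1;\lambda)}.
\end{equation}
Set $\lambda_1:=\lambda$, $\lambda_2:=1-\lambda$, and $\lambda_3:=1/\lambda$. Permuting the angles gives the analogous formulas in the coordinates $\lambda_2$ and $\lambda_3$.

The function
\[
h:=\varphi-\log2+\tfrac23\log|\lambda(1-\lambda)|
\]
satisfies $\Delta h=-1$ on $U$. By \eqref{schwarz}, as $\lambda_j\to0$ we have
\begin{equation}\label{hexp}
h=\left(\theta_j-\tfrac13\right)\log|\lambda_j|+c_j+O(|\lambda_j|^\epsilon)
\end{equation}
for some $\epsilon>0$. The error term has the form $\log|f_1|-\log(1-|\lambda_j|^{2\theta_j}|f_2|^2)$, where $f_1$ and $f_2$ are holomorphic in $\lambda_j$ and analytic in $\theta$, and $f_1(0)=1$. Thus the estimate is locally uniform in $\theta$, and we may apply $\partial_i$ and $\lambda_j\,\partial/\partial\lambda_j$ to it.

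If $\theta_j=1/m_j$ for all $j$, then the metric pulls back to the hyperbolic metric on $\HH$. In this case $e^{-\varphi}=y|\lambda'(z)|$, and as $z\to e_j$ we have
\begin{equation}\label{rexp}
\log r_{e_j}(z)=\theta_j\log|\lambda_j|+c_j+\log m_j+o(1).
\end{equation}

\subsection{Hypergeometric curves and CM-points}\label{sec:curves}
The curves \eqref{curve} form a smooth projective family $\mathcal C\to U$ over $\Qb$. The cover $t\colon C_\lambda\to\PP^1$ is branched at $0,1,1/\lambda,\infty$, with exponents $1-\sigma_3$, $1-\sigma_2$, $\sigma_0$, $1-\sigma_1$. These lie in $(0,1)$ and have sum $2$.

We recall some facts from \cite{CW,DM}. The form $\omega:=dt/v$ is holomorphic. The $\mu_N$-eigenspace $H\subset H^1(C_\lambda,\C)$ which contains it has Hodge numbers $(1,1)$. The periods of $\omega$ span the solutions of the differential equation of ${}_2F_1(\sigma_0,\sigma_3;1-\theta_1;\lambda)$, whose monodromy is irreducible. After pulling back along $z\mapsto\lambda(z)$, the monodromy becomes scalar, and in a suitable flat basis
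\[
H^{1,0}=\C\binom z1,\qquad H^{0,1}=\C\binom{\overline z}{1}.
\]

The cup product identifies $\End(H)$ with $H\otimes\overline H\subset H^2(C_\lambda\times C_\lambda,\C)$. Let $\varepsilon$ be the class of type $(1,1)$ which acts as $1$ on $H^{1,0}$ and as $-1$ on $H^{0,1}$. In the flat basis,
\[
\varepsilon=\frac1{iy}\begin{pmatrix}x&-|z|^2\\1&-x\end{pmatrix}.
\]
Direct differentiation gives
\begin{equation}\label{eps}
\Delta\varepsilon=-2\varepsilon,\qquad \partial_{\overline z}\varepsilon\in H^{2,0},\qquad \partial_z\varepsilon\in H^{0,2}.
\end{equation}

Now suppose that $\lambda\in U(\Qb)$ and that $P_\lambda$ has complex multiplication. Its Mumford--Tate group is a torus which acts on $H^{1,0}$ and $H^{0,1}$ by distinct characters. Hence the projectors onto these two lines are defined over $\Qb$ in Betti cohomology and commute with the torus. They are therefore $\Qb$-linear combinations of Hodge classes. The Lefschetz $(1,1)$-theorem then gives the following.

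\begin{enumerate}
\item[(CM1)] The class $\varepsilon$ is a $\Qb$-linear combination of classes of curves on $C_\lambda\times C_\lambda$ defined over $\Qb$.
\item[(CM2)] Viewed as an invariant form on $P_\lambda$, the form $\omega\wedge\overline\omega\big/\int_{C_\lambda}\omega\wedge\overline\omega$ is a $\Qb$-linear combination of invariant Chern forms of symmetric line bundles defined over $\Qb$.
\end{enumerate}

\subsection{Higher normal functions}\label{sec:normal}
Let $\pi\colon\mathcal S\to B$ be a smooth projective family of surfaces over a smooth curve, and let $\xi\in\CH^2(\mathcal S,1)_\Q$, with everything defined over $\Qb$. The regulator of $\xi$ is an extension of $\Q$ by $R^2\pi_*\Q(2)$ in the category of admissible variations of mixed Hodge structure. Locally it is represented by a holomorphic section $\nu$ of $R^2\pi_*\C\otimes\mathcal O_B$, which is well defined modulo $F^2+R^2\pi_*\Q(2)$. Writing $\langle\cdot,\cdot\rangle$ for the bilinear cup product on the fibres, we use the following standard properties (see \cite{KLM,Saito,SZ}).

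\begin{enumerate}
\item[(N1)] The derivative of $\nu$ lies in $F^1$.
\item[(N2)] If $D$ is a curve over $\Qb$ in the fibre over $b\in B(\Qb)$, then $\frac1{2\pi}\langle\im\nu(b),[D]\rangle$ is a rational multiple of $\log|\alpha|$ for some $\alpha\in\Qb^\times$. Here $\alpha$ comes from the product $\xi_b\cdot D\in\CH^1(\Qb,1)_\Q=\Qb^\times\otimes\Q$.
\item[(N3)] Suppose that a direct summand $\mathbb W$ of the variation $R^2\pi_*\Q$ has trivial monodromy after pullback to a punctured disc with coordinate $q$. Then $\mathbb W$ extends over the disc. Modulo $F^2$, the $\mathbb W$-component of $\nu$ is the sum of $2\pi i\,\mathfrak v\log q$ and a section which is holomorphic at $q=0$. Here $\mathfrak v$ is a rational class of type $(1,1)$ in the central fibre. If the family itself extends smoothly and $q$ is a local parameter on the base, then $\mathfrak v$ is, up to sign, the $\mathbb W$-component of the class of the residue of $\xi$.
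\end{enumerate}

\section{Green's functions at the vertices and the proof of Theorem \ref{thm:vertex}}\label{sec:vertex}

\subsection{Proof of Theorem \ref{thm:vertex}}
We first express $G_2(\cdot,e_j)$ through the metric.

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Differentiating Liouville's equation $4\partial_\lambda\partial_{\overline\lambda}\varphi=e^{2\varphi}$ with respect to $\theta_j$ gives $\Delta\partial_j\varphi=-2\partial_j\varphi$. By \eqref{hexp}, near $e_i$ we have
\[
\partial_j\varphi=\delta_{ij}\log|\lambda_i|+\partial_jc_i+o(1).
\]
Lemma \ref{lem:unique} and \eqref{rexp} thus imply that
\begin{equation}\label{Gphi}
G_2(z,e_j)=2\,\partial_j\varphi(\lambda(z)).
\end{equation}
Comparing constant terms, using \eqref{Gsing} and \eqref{rexp}, we obtain
\[
G_2(e_i,e_j)=2\partial_jc_i,\qquad G_2^{\reg}(e_j,e_j)=2\partial_jc_j-2m_j(c_j+\log m_j+1).
\]
We have $\partial_j\sigma_j=\frac12$ and $\partial_j\sigma_a=-\frac12$ for $a\neq j$. The claim follows by differentiating \eqref{cj}.
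\end{proof}

\subsection{Algebraicity when one point is a vertex}
We next evaluate \eqref{Gphi} at CM-points.

\begin{proposition}\label{prop:vertex}
If $z$ is a CM-point which is not equivalent to $e_j$, then $G_2(z,e_j)\in\LL$.
\end{proposition}

\begin{proof}
If $z$ is a vertex, then this follows from Theorem \ref{thm:vertex} and \eqref{gauss}. To treat the other points, consider
\[
J(\lambda):=\int_\C|t|^{2\sigma_3-2}|1-t|^{2\sigma_2-2}|1-\lambda t|^{-2\sigma_0}\,d^2t.
\]
For rational $\theta$, this is a constant multiple of $\int_{C_\lambda}\omega\wedge\overline\omega$, and hence a monodromy-invariant Hermitian form in the periods of $\omega$. Let $F$ be the denominator of $w$ in \eqref{schwarz}. By irreducibility of the monodromy, $J$ is proportional to $|F|^2(1-|w|^2)$. Moreover, the Wronskian $F^2w'$ is proportional to $\lambda^{\theta_1-1}(1-\lambda)^{\theta_2-1}$. Therefore
\begin{equation}\label{phiJ}
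\varphi=(\theta_1-1)\log|\lambda|+(\theta_2-1)\log|1-\lambda|-\log J(\lambda)+A,
\end{equation}
with $A$ independent of $\lambda$.

To find $A$, let $\lambda\to0$. The region $|t|>1/(2|\lambda|)$ contributes $O(|\lambda|^{2\theta_1})$ to $J$. Thus $J$ tends to the complex beta integral $J(0)=\pi e^{L(\sigma_2)+L(\sigma_3)+L(\theta_1)}$, and \eqref{hexp} gives
\[
A=\log(2\pi)+\tfrac12\bigl(L(\sigma_1)+L(\sigma_2)+L(\sigma_3)-L(\sigma_0)\bigr).
\]
By continuity, \eqref{phiJ} holds for real $\theta$, so we may differentiate it. The derivative $\partial_jA$ is a rational combination of the $\Psi(\sigma_i)$ whose coefficients sum to zero, so it lies in $\LL$. By \eqref{Gphi}, it remains to show that at a CM-point
\begin{equation}\label{avg}
\frac{\int_{C_\lambda}\log|f|\;\omega\wedge\overline\omega}{\int_{C_\lambda}\omega\wedge\overline\omega}\in\LL\qquad\text{for }f\in\{t,\,1-t,\,1-\lambda t\}.
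\end{equation}

Define $\iota\colon C_\lambda\to P_\lambda$ by sending $p$ to the class of $Np-\sum_{\zeta\in\mu_N}\zeta p$. This map is $\mu_N$-equivariant. Every point in the support of $\operatorname{div}f$ is fixed by some $\zeta\neq1$, and $1-\zeta$ is an isogeny of $P_\lambda$. Hence $\iota$ maps this support to torsion points.

Let $\mathcal N$ be a rigidified symmetric line bundle on $P_\lambda$ over $\Qb$. Equip it with the metric which has invariant Chern form and for which the rigidification has norm one. The canonical isomorphisms $[n]^*\mathcal N\cong\mathcal N^{\otimes n^2}$ are isometries defined over $\Qb$. It follows that algebraic vectors in the fibre over a torsion point have algebraic norm. Choose a rational section $s$ of $\iota^*\mathcal N$ over $\Qb$ whose divisor is disjoint from $\operatorname{div}f$. The Poincar\'e--Lelong formula yields
\[
\int_{C_\lambda}\log|f|\;\iota^*c_1(\mathcal N)=\sum_p\operatorname{ord}_p(s)\log|f(p)|-\sum_p\operatorname{ord}_p(f)\log\|s(p)\|\in\LL.
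\]
Now \eqref{avg} follows from (CM2).
\end{proof}

\section{Higher Chow cycles and the proof of Theorem \ref{thm:alg}}\label{sec:chow}

\subsection{A rational equivalence}
Let $\mathcal S:=\mathcal C\times_U\mathcal C$, with coordinates $(t_1,v_1,t_2,v_2,\lambda)$. Write $\sigma_0=b/n$ in lowest terms, so that $n>1$ and $n\mid N$. Fix a primitive $n$-th root of unity $\eta$.

The next lemma holds in every fibre, with or without complex multiplication. It rests on the fact that the quotient of $\mathcal S$ by the diagonal action of $\mu_N$ is covered by rational curves, which we use in the spirit of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{lem:chow}
Let $\lambda_0\in U(\Qb)$, and let $D\subset C_{\lambda_0}\times C_{\lambda_0}$ be an irreducible curve over $\Qb$ on which $t_1$ and $t_2$ are distinct non-constant functions. Set $D':=\sum_{\zeta\in\mu_N}(\zeta,\zeta)D$. Then
\[
D'-(\eta,1)D'=0\qquad\text{in }\CH^2(\mathcal S)_\Q.
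\]
\end{lemma}

\begin{proof}
Let $p\colon\mathcal S\to\mathcal Y$ be the quotient by the diagonal action of $\mu_N$. The variety $\mathcal Y$ is normal and finite over $\PP^1\times\PP^1\times U$, and its function field is obtained by adjoining $s:=v_1/v_2$. The pullback $p^*$ respects rational equivalence with rational coefficients, and $p^*p_*D=D'$ (see Example 1.7.6 of \cite{Fulton}).

Let $\widetilde D$ be the normalization of $D$, and let $s_D$ be the restriction of $s$ to $\widetilde D$. On $\widetilde D\times U$ consider the cross-ratio
\[
\varrho:=\frac{(1-\lambda t_1)(1-\lambda_0t_2)}{(1-\lambda t_2)(1-\lambda_0t_1)}
=1+\frac{(\lambda_0-\lambda)(t_1-t_2)}{(1-\lambda t_2)(1-\lambda_0t_1)}.
\]
Since $\varrho$ has a simple zero along $\lambda t_1=1$, adjoining $R:=\varrho^{1/n}$ gives a field extension of degree $n$. Let $\Sigma$ be the normalization of $\widetilde D\times U$ in this field. By \eqref{curve},
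\[
\bigl(s_DR^b\bigr)^N=s_D^N\varrho^{N\sigma_0}
\]
is the value of $s^N$ at $(t_1,t_2,\lambda)$. Hence $s=s_DR^b$ defines a rational map $\phi\colon\Sigma\to\mathcal Y$ over $\PP^1\times\PP^1\times U$. It is a proper morphism, because $\Sigma$ is normal and both varieties are finite over this base.

Choose $\eta_0\in\mu_n$ with $\eta_0^b=\eta$, and let $\delta$ be the automorphism of $\Sigma$ which multiplies the coordinate $R$ by $\eta_0$. Then $\phi\circ\delta=(\eta,1)\circ\phi$. If $W$ denotes the divisor of zeros of $R-1$, then
\[
\operatorname{div}\frac{R-1}{R-\eta_0}=W-\delta W.
\]
Thus $p^*\phi_*W$ is rationally equivalent to its image under $(\eta,1)$.

The cover $\Sigma\to\widetilde D\times U$ is unramified along the zeros of $\varrho-1$. These consist of $\widetilde D\times\{\lambda_0\}$, with multiplicity one, and of curves $\{x\}\times U$ with $t_1(x)=t_2(x)\in\PP^1$. It follows that
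\[
p^*\phi_*W=D'+T,
\]
where $T$ is a diagonally invariant cycle supported on finitely many sets $\{t_1=t_2=a\}$ with $a\in\PP^1$ constant. It remains to show that $T$ is rationally equivalent to $(\eta,1)T$.

For $\zeta\in\mu_N$, let $g_\zeta\colon\mathcal C\to\mathcal S$ be the map $x\mapsto(\zeta x,x)$. Let $[a]$ be the pullback of the section $t=a$ under the Galois cover $\mathcal C\to\PP^1\times U$. Then $T$ is a rational combination of the cycles $g_{\zeta*}[a]$. The sections $t=a$ and $t=1/\lambda$ of $\PP^1\times U$ are linearly equivalent, so we may replace each $[a]$ by $[1/\lambda]$. The inertia group at $t=1/\lambda$ is $\mu_n$, so $\eta$ fixes the support of $[1/\lambda]$ pointwise. Hence $(\eta,1)$ fixes $g_{\zeta*}[1/\lambda]$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}
We now identify the regulator of the resulting higher Chow cycle with a combination of Green's functions.

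\begin{proof}[Proof of Theorem \ref{thm:alg}]
By Proposition \ref{prop:vertex} and symmetry, we may assume that neither point is equivalent to a vertex. Set $\lambda_0:=\lambda(\zz)$.

We first choose the cycle. The Hodge--Riemann relations give $\langle\overline\varepsilon,\varepsilon\rangle\neq0$. By (CM1), there is thus an irreducible curve $D\subset C_{\lambda_0}\times C_{\lambda_0}$ over $\Qb$ for which $\langle[D],\varepsilon\rangle$ is a non-zero algebraic number. The fibres of the two projections are orthogonal to $\varepsilon$, because $\varepsilon\in H^1\otimes H^1$. So are the graphs of the elements of $\mu_N$, because $\varepsilon$ has trace zero. Hence $D$ satisfies the hypothesis of Lemma \ref{lem:chow}. By the localization sequence \cite{Bloch}, there exists
\[
\xi\in\CH^2\bigl(\mathcal S\setminus(C_{\lambda_0}\times C_{\lambda_0}),1\bigr)_\Q
\]
with residue $D'-(\eta,1)D'$. Since $\varepsilon$ is diagonally invariant and $(\eta,1)^*\varepsilon=\eta^{-1}\varepsilon$, we have
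\begin{equation}\label{res}
\bigl\langle[D'-(\eta,1)D'],\varepsilon\bigr\rangle=N\left(1-\eta^{-1}\right)\langle[D],\varepsilon\rangle\in\Qb^\times.
\end{equation}

Let $\nu$ be the normal function of $\xi$, and set
\[
g:=\frac1{2\pi}\langle\im\nu,\varepsilon\rangle.
\]
This is a single-valued function on $U\setminus\{\lambda_0\}$, since $\varepsilon$ has type $(1,1)$ and $\Q(2)\subset\R$. We view it as a $\Gamma$-invariant function of $z$. As $\nu$ is holomorphic,
\[
\Delta\langle\nu,\varepsilon\rangle=\langle\nu,\Delta\varepsilon\rangle-4y^2\langle\partial_z\nu,\partial_{\overline z}\varepsilon\rangle.
\]
The last term vanishes by (N1) and \eqref{eps}, since $F^1$ is orthogonal to $F^2$. The same argument applies to $\langle\overline\nu,\varepsilon\rangle$. Therefore $\Delta g=-2g$.

We next determine the singularities of $g$. Let $\mathbb W$ be the rational summand whose complexification is the sum of the Galois conjugates of $H\otimes\overline H$. Let $z_0$ be one of $\zz,e_1,e_2,e_3$. The monodromy of $H$ around $z_0$ in $\HH$ is scalar, so that of $\mathbb W$ is trivial. By (N3),
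\[
g=\langle\mathfrak v,\varepsilon(z_0)\rangle\log r_{z_0}+O(1)
\]
for a rational class $\mathfrak v$ of type $(1,1)$. The functional $\langle\mathfrak v,\cdot\rangle$ on $\End(H)$ has the form $X\mapsto\operatorname{tr}(AX)$, where $A$ is defined over $\Qb$ and preserves $H^{1,0}$ and $H^{0,1}$. Hence $\langle\mathfrak v,\varepsilon(z_0)\rangle$ is the difference of the two eigenvalues of $A$, and is algebraic. For $z_0=\zz$ it is non-zero by \eqref{res}.

Lemma \ref{lem:unique} now gives
\[
g=a\,G_2(\cdot,\zz)+\sum_{j=1}^3a_jG_2(\cdot,e_j)\qquad\text{with }a\in\Qb^\times,\ a_j\in\Qb.
\]
At the CM-point $z$ we have $g(z)\in\LL$ by (CM1) and (N2), and $G_2(z,e_j)\in\LL$ by Proposition \ref{prop:vertex}. Thus $G_2(z,\zz)\in\LL$. Finally, $G_2(z,\zz)<0$, and non-zero elements of $\LL$ are transcendental by Baker's theorem \cite{Baker}.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

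Set $K:=\sum_{\gamma\neq1}k_\gamma$. In terms of $h$, Theorem \ref{thm:limit} states that
\begin{equation}\label{Kh}
K=\kappa-\tfrac32h.
\end{equation}
For $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ let $\tau:=a+d$ and $u:=y^{-1}\left(c|z|^2+(d-a)x-b\right)$. Direct calculation shows that
\[
4\rho=\tau^2+u^2,\qquad \Delta u=-2u,\qquad y^2\left(u_x^2+u_y^2\right)=u^2+\tau^2-4.
\]
In particular $\tau^2\leq4\rho$, so $k_\gamma=O(\rho^{-2})$ as $\rho\to\infty$. The series $K$ therefore converges absolutely and locally uniformly away from the elliptic fixed points.

\begin{lemma}\label{lem:lap}
Away from the elliptic fixed points we have $\Delta K=\frac32$.
\end{lemma}

\begin{proof}
For a function $f$ of $u$, the identities above give $\Delta f=-\left((u^2+\tau^2-4)f'\right)'$. By \eqref{kdef},
\begin{equation}\label{kprime}
\left(u^2+\tau^2-4\right)\frac{dk_\gamma}{du}=-\frac{u(\rho-\tau^2)}{2\rho^3}=-\im\left(\frac2{\tau+iu}\right)^3.
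\end{equation}
Hence
\[
\Delta k_\gamma=-\frac32\re\left(\frac2{\tau+iu}\right)^4.
\]
Petersson's Poincar\'e series $\sum_{\gamma\in\Gamma}(cz+d)^{-4}(\gamma z-\overline\zz)^{-4}$ lies in $S_4(\Gamma)=\{0\}$. We set $\zz=z$ and use $(cz+d)(\gamma z-\overline z)=iy(\tau+iu)$ to obtain
\[
\sum_{\gamma\in\Gamma}\left(\frac2{\tau+iu}\right)^4=0.
\]
The identity contributes $1$ to this sum, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:lap}, the function $K+\frac32h$ is harmonic on $U$. It therefore suffices to show that it tends to $\kappa$ at each vertex $e=e_j$. Write $m:=m_j$, and conjugate $\Gamma$ so that $e=i$.

We first consider the elements outside $\Gamma_e$, whose sum is continuous at $e$. At $z=i$ we have $\tau+iu=(a+d)+i(c-b)$. As $\gamma$ runs through a coset of $\Gamma_e$, this number is multiplied, up to sign, by $e^{\pi il/m}$ with $0\leq l<m$. Hence $\rho$ is constant on the coset, and since $m\geq2$, the average of $\tau^2$ is $2\rho$. By \eqref{kdef}, the average of $k_\gamma(e)$ is then
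\[
\frac{1-2\rho}{4}\log\frac\rho{\rho-1}+\frac12=-\frac12Q_1(2\rho-1)=-\frac12Q_1\bigl(\cosh d(e,\gamma e)\bigr).
\]
Therefore
\begin{equation}\label{outer}
\sum_{\gamma\notin\Gamma_e}k_\gamma(e)=\frac14G_2^{\reg}(e,e).
\end{equation}

The non-trivial elements of $\Gamma_e$ have $\tau=2\cos\alpha$, where $\alpha=\pi l/m$ and $0<l<m$. For these, $\rho-1=\sin^2\alpha\,\sinh^2d(z,e)$. Thus, as $z\to e$,
\[
4k_\gamma(z)=(1+2\cos2\alpha)\bigl(2\log(2r_e(z)\sin\alpha)+1\bigr)+1+\cos2\alpha+o(1).
\]
We have $\sum_\alpha\cos2\alpha=-1$ and $\prod_\alpha2\sin\alpha=m$. Together with \eqref{gauss}, this gives
\begin{equation}\label{inner}
\sum_{\gamma\in\Gamma_e\setminus\{1\}}k_\gamma(z)=\frac{m-3}{2}\log r_e(z)+\frac32\log m+\frac12\Psi(\theta_j)+\gamma_0+\frac{2m-5}{4}+o(1).
\end{equation}

We add \eqref{outer} and \eqref{inner}, and insert Theorem \ref{thm:vertex} and \eqref{rexp}. The terms containing $\log m$, $\Psi(\theta_j)$, and $mc_j$ cancel, and we are left with
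\[
K(z)=\frac{1-3\theta_j}{2}\log|\lambda_j|-\frac32c_j+\kappa+o(1).
\]
By \eqref{hexp}, the right-hand side equals $\kappa-\frac32h+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:selberg}}\label{sec:selberg}

We integrate both sides of \eqref{Kh}, beginning with the left-hand side.

\begin{lemma}\label{lem:unfold}
We have
\[
\int_{\Gamma\backslash\HH}K\,d\mu=-\pi\frac{Z'}{Z}(2)-\pi\sum_{j=1}^3E(m_j).
\]
\end{lemma}

\begin{proof}
The functions $k_\gamma$ have at most logarithmic singularities, so we may unfold. The conjugacy class of $\gamma$ contributes the integral of $k_\gamma$ over the quotient of $\HH$ by the centralizer of $\gamma$.

Suppose that $\gamma$ is hyperbolic of length $\ell$, and that its centralizer is generated by an element of length $\ell_0$. Take $\tau=2\cosh(\ell/2)$, and set $\beta:=2\sinh(\ell/2)$. Then $u/\beta$ is the hyperbolic sine of the signed distance to the axis of $\gamma$. Integrating by parts with \eqref{kprime}, the contribution is
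\[
\frac{\ell_0}{\beta}\int_\R k_\gamma\,du=\frac{\ell_0}{\beta}\,\im\int_\R\left(\frac2{\tau+iu}\right)^3\frac{u\,du}{u^2+\beta^2}=-\frac{\pi\ell_0e^{-2\ell}}{1-e^{-\ell}}.
\]
For the last step we close the contour in the lower half-plane, where the only pole is $u=-i\beta$. The sum over the hyperbolic classes is $-\pi\frac{Z'}{Z}(2)$.

Next suppose that $\gamma$ fixes a vertex $e$ of order $m$, with $\tau=2\cos\alpha$ as before. Then $|u|=2X\sin\alpha$, where $X:=\cosh d(z,e)$. Integrating by parts, the contribution is
\[
\frac{2\pi}{m}\int_1^\infty k_\gamma\,dX=\frac{\pi}{m\sin\alpha}\,\im\int_1^\infty\frac{dX}{(X+1)(\cos\alpha+iX\sin\alpha)^3}.
\]
The substitution $s=(\cos\alpha+iX\sin\alpha)^{-1}$ turns the last integral into
\[
\int_0^{e^{-i\alpha}}\frac{s^2\,ds}{1-e^{-i\alpha}s}=\sum_{l\geq1}\frac{e^{-i(2l+1)\alpha}}{l+2}.
\]
Here the path lies in the lower half-plane and may be straightened. Summing over the $m-1$ values of $\alpha$, we have
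\[
\sum_\alpha\frac{\sin((2l+1)\alpha)}{\sin\alpha}=\sum_{|a|\leq l}\sum_\alpha e^{2ia\alpha}=m-1-2\overline l.
\]
The classes belonging to $e$ thus contribute $-\pi E(m)$.
\end{proof}

The integral of $h$ is a form of the classical Liouville action, whose value goes back to Zamolodchikov and Zamolodchikov \cite{ZZ}; see also \cite{AB,Kalvin}. We derive it in the normalization needed here.

\begin{lemma}\label{lem:action}
We have
\[
\frac3{2\pi}\int_Uh\,d\mu=6\sigma_0+L(\sigma_0)+\sum_{i=0}^3M(\sigma_i)-\sum_{j=1}^3M(\theta_j).
\]
\end{lemma}

\begin{proof}
We regard $I:=\int_Uh\,d\mu$ as a function of the real triple $\theta$. By \eqref{hexp}, we may differentiate under the integral sign. Since $\partial_j(d\mu)=2\,\partial_jh\,d\mu$ and $\Delta\partial_jh=-2\partial_jh$, we obtain
\[
\int_U\partial_jh\,d\mu=\frac12\partial_jV,\qquad \partial_jI=\frac12\partial_jV-\int_Uh\,\Delta\partial_jh\,d\mu.
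\]
We apply Green's formula outside small circles around the cone points, using $\Delta h=-1$ and \eqref{hexp}. The logarithmic boundary terms cancel, and we find that
\[
\partial_jI=\partial_jV-2\pi c_j+2\pi\sum_{i=1}^3\left(\theta_i-\tfrac13\right)\partial_jc_i.
\]
By \eqref{cj}, the function
\[
S:=\sum_{i=0}^3\int_0^{\sigma_i}L(s)\,ds-\sum_{i=1}^3\int_0^{\theta_i}L(s)\,ds
\]
satisfies $\partial_jS=c_j$. Hence, up to an additive constant,
\begin{equation}\label{Iformula}
I=V+2\pi\sum_{i=1}^3\left(\theta_i-\tfrac13\right)c_i-4\pi S.
\end{equation}

To see that the constant vanishes, let $\theta_1=\theta_2=\theta_3$ increase to $\frac13$. Then $\sigma_0\to0$ and $c_i=\frac12\log\sigma_0+O(1)$, so the right-hand side of \eqref{Iformula} tends to zero. In \eqref{schwarz}, the function $e^{-c_1}w$ tends to a Schwarz--Christoffel map. Thus \eqref{schwarz} and its two analogues give, uniformly on $U$,
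\[
h=\frac12\log\sigma_0+O\Bigl(1+\sigma_0\sum_{j=1}^3\bigl|\log|\lambda_j|\bigr|\Bigr).
\]
Since $d\mu=4e^{2h}|\lambda(1-\lambda)|^{-4/3}d^2\lambda$, it follows that $I=O(\sigma_0|\log\sigma_0|)$. So $I$ also tends to zero, and \eqref{Iformula} holds as written.

Finally, $\sum_{i=1}^3(\theta_i-\frac13)=-2\sigma_0$, so \eqref{cj} gives
\[
\sum_{i=1}^3(3\theta_i-1)c_i=3\sigma_0L(\sigma_0)+\sum_{i=1}^3\bigl((3\sigma_i-1)L(\sigma_i)-(3\theta_i-1)L(\theta_i)\bigr).
\]
Inserting this and $V=4\pi\sigma_0$ into \eqref{Iformula} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selberg}]
By \eqref{Kh} and Lemma \ref{lem:unfold},
\[
\frac{Z'}{Z}(2)=\frac3{2\pi}\int_Uh\,d\mu-4\sigma_0\kappa-\sum_{j=1}^3E(m_j).
\]
The theorem follows from Lemma \ref{lem:action} and the definition of $\kappa$.
\end{proof}

\section{Future questions}\label{sec:future}

The results above are confined to weight four and to cocompact groups. They leave the following problems open.
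\begin{enumerate}
\item Infinitely many non-arithmetic triangle groups have no cusp forms in certain higher weights. For example, the groups of signature $(2,3,m)$ have none in weights $6$, $8$, $10$, and $14$. Lemma \ref{lem:chow} does not reach the higher fibre powers of $\mathcal C$ which these weights require. Do the analogues of Theorems \ref{thm:alg} and \ref{thm:selberg} hold there?
\item In Theorem \ref{thm:selberg}, the divergences of $M(1/m)$ and $E(m)$ cancel as $m\to\infty$. This suggests that the limiting formula holds for triangle groups with cusps, including the Hecke groups. We have not carried out the analysis at the cusps.
\item For modular groups, the prime factorizations of the algebraic numbers in the Gross--Zagier conjecture are governed by local intersections of CM-cycles. It would be interesting to extract such factorizations for non-arithmetic groups from the function $(R-1)/(R-\eta_0)$ in Lemma \ref{lem:chow}.
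\end{enumerate}

\end{document}
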